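\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\LC}{\mathscr{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Counting rational approximations on spheres]{Counting rational approximations on spheres without ergodic theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alam and Ghosh which counts rational approximations to almost every point of a sphere. It covers arbitrary lattices in the light cone and the spiraling of approximates. The argument rests on the separation of rational points, an orthogonality estimate and the maximum principle.
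\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof of a counting theorem in intrinsic Diophantine approximation on spheres, where the approximating rationals must lie on the sphere themselves. Kleinbock and Merrill~\cite{KM} established analogues of the theorems of Dirichlet and Khintchine in this setting. Alam and Ghosh~\cite{AG} then counted the approximates at the Dirichlet exponent, in the spirit of Schmidt's theorem~\cite{Sch}.

Fix $n\ge1$. Norms of vectors are Euclidean. We write $|\Sph^n|$ for the area of the unit sphere in $\R^{n+1}$ and $|\Ball^n|$ for the volume of the unit ball in $\R^n$. For $\alpha\in\Sph^n$ and $T,c>0$, let $N_{T,c}(\alpha)$ be the number of primitive $(p,q)\in\Z^{n+1}\times\Z$ with $\norm p=q$ and
\begin{equation}\label{eq:ineq}
\Big\lVert\alpha-\frac pq\Big\rVert<\frac cq,\qquad 1\le q<\cosh T.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.2]{AG}}]\label{thm:main}
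There is a computable constant $\kappa>0$ (\S\ref{ssec:const}), depending only on $n$, such that for a.e.\ $\alpha\in\Sph^n$ and every $c>0$,
\[
\frac{N_{T,c}(\alpha)}{T}\to\eta(c):=\kappa\,\frac{|\Ball^n|}{|\Sph^n|}\,c^n\qquad\text{as }T\to\infty.
\]
\end{theorem}

We also prove the two refinements given in~\cite{AG}, for general lattices (Theorem~\ref{thm:lattice}) and for the direction of the approximates (Theorem~\ref{thm:spiral}).

The proof in~\cite{AG} works on a space of lattices, following~\cite{APT}. It uses the ergodic theorems of Birkhoff and Moore, a Siegel formula derived from incomplete Eisenstein series, and a descent from almost every lattice to almost every point of the sphere. Pfitscher~\cite{Pf} extended that method to rank one flag varieties. Ouaggag~\cite{Ou} obtained an error term from effective equidistribution. Kelmer and Yu~\cite{KY2,KY3} used the spectral theory of Eisenstein series to treat general approximating functions, also with an error term. We do not recover these extensions. Our aim is to prove the theorem of~\cite{AG} with none of this machinery. Beyond basic real analysis we quote only Hermite's inequality for lattice bases and the strong maximum principle.

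The proof has two steps. First, centre a bump function of width $1/q$ at each rational point $p/q$. Since the rational points are well separated, bumps of integral zero at different scales are almost orthogonal, and their sum is $o(T)$ almost everywhere. Hence all test functions give the same count, up to a factor equal to their integral. This accounts for the factor $c^n$ and for spiraling. Second, we choose a very wide test function, built from the Poisson kernel of hyperbolic space. Its count is the integral along a geodesic of a function which is nearly harmonic. The maximum principle makes that function nearly constant outside the cusps, and the first step shows that little time is spent in the cusps.

Several of the ingredients are borrowed. The light cone formulation comes from~\cite{KM}, and writing the count as a time integral comes from~\cite{APT,AG}. The use of separation goes back to Sullivan~\cite{Su}. The orthogonality estimate is the standard one for wavelets; Chaika and Eskin~\cite{CE} use a related estimate to produce unipotent invariance. Lemma~\ref{lem:compact} is a classical compactness argument, as in~\cite{MT}. Proposition~\ref{prop:flat} combines a variant of Patterson's construction~\cite{Pa} with the usual barrier argument in a cusp. As far as we know, their combination into a proof of Theorem~\ref{thm:main} is new.

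\section{Main results}

For $v=(p,q)$ and $v'=(p',q')$ in $\R^{n+1}\times\R$ put $\ip v{v'}=qq'-p\cdot p'$, and let
\[
\LC=\{v:\ip vv=0,\ q>0\},\qquad \Hyp=\{z:\ip zz=1,\ z_{n+2}>0\}.
\]
Thus $\LC$ is the light cone and $\Hyp$ is hyperbolic $(n+1)$-space, with base point $o=(0,1)$. Let $G$ be the group of linear maps preserving the form and $\LC$. It acts transitively on $\LC$, and transitively by isometries on $\Hyp$. Put $\Gamma=G\cap\mathrm{GL}_{n+2}(\Z)$, and let $\Lambda_0$ be the set of primitive integer vectors in $\LC$. A \emph{lattice in $\LC$} is a set $\Delta=g\Lambda_0$ with $g\in G$. We fix one for the rest of the paper.

\subsection{Schmidt's theorem for lattices in the light cone}
Let $N_{T,c}(\alpha;\Delta)$ be the number of $(p,q)\in\Delta$ satisfying~\eqref{eq:ineq}. Theorem~\ref{thm:main} is the case $\Delta=\Lambda_0$ of the following.

\begin{theorem}\label{thm:lattice}
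For a.e.\ $\alpha\in\Sph^n$ and every $c>0$, we have $N_{T,c}(\alpha;\Delta)/T\to\eta(c)$.
\end{theorem}

\subsection{Spiraling of approximates}
Let $u_{n+1}=(0,\dots,0,1)\in\Sph^n$. For $w\in\R^{n+1}\smallsetminus\R u_{n+1}$, let $\pi(w)\in\Sph^{n-1}$ be the direction of $(w_1,\dots,w_n)$. Given $A\subseteq\Sph^{n-1}$ and $k\in\mathrm{SO}(n+1)$ with $k\alpha=u_{n+1}$, let $N_{T,c,A}(\alpha,k;\Delta)$ be the number of $(p,q)\in\Delta$ satisfying~\eqref{eq:ineq} and $\pi(kp)\in A$. Write $\vol$ for the uniform probability measure on $\Sph^{n-1}$.

\begin{theorem}\label{thm:spiral}
For a.e.\ $\alpha\in\Sph^n$, every such $k$, every $c>0$ and every $A$ with $\vol(\partial A)=0$, we have $N_{T,c,A}(\alpha,k;\Delta)/T\to\eta(c)\vol(A)$.
\end{theorem}

These two statements contain Theorems 2.4 and 2.8 of~\cite{AG}; the normalizations are compared in \S\ref{ssec:const}.

\subsection{Stereographic coordinates}
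For $v=(p,q)\in\LC$ put
\[
x_v=(p_1,\dots,p_n),\qquad h_v=q-p_{n+1}\ge0.
\]
At most one $v\in\Delta$ has $h_v=0$. If $h_v>0$, then $\xi_v=x_v/h_v$ is the stereographic projection of $p/q$. For $a\in\R^n$ and a function $\varphi$ on $\R^n$, define
\[
y_v(a)=x_v-h_va,\qquad S_T(\varphi;a)=\sum_{v\in\Delta,\ 1\le h_v<e^T}\varphi(y_v(a)).
\]
Call $\varphi$ \emph{tame} if it is integrable, vanishes outside a ball, and satisfies
\[
\int|\varphi(y+b)-\varphi(y)|\,dy\ll\norm b^{1/2}\qquad(b\in\R^n).
\]
For example, a Lipschitz function times the indicator of a ball, an annulus or a box is tame. Theorems~\ref{thm:lattice} and~\ref{thm:spiral} will follow from the next result by a change of coordinates.

\begin{theorem}\label{thm:plane}
The numbers
\[
\kappa_L=\frac1L\sum_{(p,q)\in\Lambda_0,\ q<e^L}q^{-n}\qquad(L=1,2,\dots)
\]
converge to a limit $\kappa>0$. If $\varphi\ge0$ is tame, then for a.e.\ $a\in\R^n$,
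\[
\frac{S_T(\varphi;a)}T\to\frac{\kappa}{|\Sph^n|}\int\varphi\qquad\text{as }T\to\infty.
\]
\end{theorem}

\section{Separation, and comparison of test functions}

For $j=0,1,\dots$ define the \emph{layer} $\Delta_j=\{v\in\Delta:e^j\le h_v<e^{j+1}\}$.

\begin{lemma}\label{lem:sep}
Let $R\ge1$. The following hold with constants depending only on $n$.
\begin{enumerate}
\item[(i)] A ball of radius $Re^{-j}$ in $\R^n$ contains $\xi_v$ for only $O(R^n)$ vectors $v\in\Delta_j$.
\item[(ii)] For each $z\in\Hyp$, only $O(R^n)$ vectors $v\in\Delta$ have $\ip vz\le R$. Moreover $\ip vz\ip{v'}z\ge\frac12$ for distinct $v,v'\in\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $v,v'\in\LC$, expanding the squares gives
\[
\ip v{v'}=\frac{qq'}2\Big\lVert\frac pq-\frac{p'}{q'}\Big\rVert^2=\frac{h_vh_{v'}}2\norm{\xi_v-\xi_{v'}}^2,
\]
the last expression being valid when $h_vh_{v'}>0$. For distinct vectors of $\Lambda_0$, and hence of $\Delta$, this number is a positive integer. So the points $\xi_v$, $v\in\Delta_j$, are $e^{-j-1}$-separated, which gives (i). For (ii), move $z$ to $o$ by an element of $G$, replacing $\Delta$ by another lattice. Then $\ip vz=q$ and $2/(qq')\le\norm{p/q-p'/q'}^2\le4$. This gives both claims.
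\end{proof}

Let $\varphi_0$ be the indicator of the unit ball divided by $|\Ball^n|$. By (i),
\begin{equation}\label{eq:incr}
0\le S_{T'}(\varphi_0;a)-S_T(\varphi_0;a)\ll1+T'-T\qquad(0\le T\le T').
\end{equation}

\begin{proposition}\label{prop:compare}
If $\varphi\ge0$ is tame, then for a.e.\ $a$,
\[
S_T(\varphi;a)=\Big(\int\varphi\Big)S_T(\varphi_0;a)+o(T).
\]
\end{proposition}

\begin{proof}
Fix a ball $U\subset\R^n$ and $R\ge2$ such that $\varphi(y)=0$ for $\norm y>R-1$. All test functions below vanish for $\norm y>R$, and constants may depend on $U$, $R$ and $\varphi$. A vector with $\operatorname{dist}(\xi_v,U)>R$ contributes nothing for $a\in U$, so we discard it. By Lemma~\ref{lem:sep}(i), $\Delta_j$ now has $O(e^{nj})$ elements, and at any given $a$ only $O(1)$ of them have $\norm{y_v(a)}\le R$. Since $\int|f(y_v(a))|\,da=h_v^{-n}\norm f_1$, for positive integers $T$ we have
\begin{equation}\label{eq:L1}
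\norm{S_T(f;\cdot)}_{L^1(U)}\ll T\norm f_1 .
\end{equation}

Suppose that $f$ is $\ell$-Lipschitz and $\int f=0$. Then $|f|\ll\ell$, and $f_j(a)=\sum_{v\in\Delta_j}f(y_v(a))$ has Lipschitz constant $O(\ell e^j)$. Let $i\le j$ and $v\in\Delta_j$. The function $f(y_v(\cdot))$ has integral zero and is supported within $Re^{-j}$ of $\xi_v$. Therefore
\[
\Big|\int f_i(a)f(y_v(a))\,da\Big|=\Big|\int\big(f_i(a)-f_i(\xi_v)\big)f(y_v(a))\,da\Big|\ll\ell e^{i-j}\cdot\ell e^{-nj}.
\]
Summing over $v$ gives $|\int f_if_j|\ll\ell^2e^{i-j}$. Summing over $i\le j<T$ gives
\begin{equation}\label{eq:L2}
\norm{S_T(f;\cdot)}_{L^2(U)}\ll\ell\sqrt T .
\end{equation}

Now take $f=\varphi-(\int\varphi)\varphi_0$, which is tame and has integral zero. Let $\tilde f$ be its convolution with a smooth probability density at scale $\delta\le1$. Then $\int\tilde f=0$, $\norm{f-\tilde f}_1\ll\delta^{1/2}$, and $\tilde f$ has Lipschitz constant $O(\delta^{-n-1})$. Apply \eqref{eq:L1} to $f-\tilde f$ and \eqref{eq:L2} to $\tilde f$, with $\delta=T^{-1/(2n+3)}$:
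\[
\norm{S_T(f;\cdot)}_{L^1(U)}\ll T\delta^{1/2}+\sqrt T\,\delta^{-n-1}\ll T^{1-1/(4n+6)}.
\]
For $T_i=i^{8n+12}$, the series $\sum_i|S_{T_i}(f;\cdot)|/T_i$ is thus integrable on $U$, and its terms tend to $0$ a.e. This proves the proposition along the sequence $T_i$. It follows for all $T$ by \eqref{eq:incr}, because $S_T(\varphi;a)$ is monotone in $T$ and $T_{i+1}/T_i\to1$.
\end{proof}

We record one more consequence of separation. In a fixed ball, the set of $a$ with $\norm{y_v(a)}<(1+j)^{-2}$ for some $v\in\Delta_j$ has measure $O((1+j)^{-2n})$. By the Borel--Cantelli lemma, for a.e.\ $a$,
\begin{equation}\label{eq:BC}
\norm{y_v(a)}\ge(1+\log h_v)^{-2}\quad\text{for all }v\in\Delta\text{ with }h_v\text{ large enough.}
\end{equation}

\section{A nearly constant function on $\Hyp$}

Upper half-space coordinates $(a,r)\in\R^n\times(0,\infty)$ on $\Hyp$ are given by
\[
z(a,r)=\frac1{2r}\big(2a,\ r^2+\norm a^2-1,\ r^2+\norm a^2+1\big).
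\]
Direct substitution shows that
\begin{equation}\label{eq:pair}
\ip v{z(a,r)}=\frac12\Big(h_vr+\frac{\norm{y_v(a)}^2}{h_vr}\Big)\ \text{ if }h_v>0,\qquad \ip v{z(a,r)}=\frac qr\ \text{ if }h_v=0.
\end{equation}
The hyperbolic Laplacian is $\nabla^2=r^2(\partial_r^2+\sum_i\partial_{a_i}^2)-(n-1)r\partial_r$. It follows that
\begin{equation}\label{eq:lap}
\nabla^2\ip vz^{-n}=0,\qquad\nabla^2\log\ip vz=n
\end{equation}
when $h_v=0$, and hence, by transitivity of $G$, for every $v\in\LC$.

Put $m(z)=\min_{v\in\Delta}\ip vz$. By Lemma~\ref{lem:sep}(ii) this is locally a minimum over finitely many $v$, so $m$ is positive and continuous. The cusps are the regions where $m$ is small.

\begin{lemma}\label{lem:compact}
Let $\Delta=\Lambda_0$ and $0<\delta\le1$. Then $\{m\ge\delta\}$ is covered by the $\Gamma$-translates of a compact set. In particular, $m$ is bounded.
\end{lemma}

\begin{proof}
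Let $z=go$ with $g\in G$ and $m(z)\ge\delta$. For the Euclidean norm $\norm w_z=\norm{g^{-1}w}$, the lattice $\Z^{n+2}$ has covolume $1$, and
\[
|\ip w{w'}|\le\norm w_z\norm{w'}_z,\qquad|\ip wz|\le\norm w_z.
\]
A nonzero integer vector with $\norm w_z<1$ has $\ip ww=0$, so it is an integer multiple of an element of $\Lambda_0$. Hence $\norm w_z\ge\delta$ for all nonzero $w\in\Z^{n+2}$.

Hermite's inequality says that a lattice of covolume $1$ in $\R^d$ has a basis whose lengths have product at most $2^{d(d-1)/4}$; see \cite[(1.8)]{LLL}. So $\Z^{n+2}$ has a basis $(b_i)$ with $\norm{b_i}_z\ll_\delta1$. The integer matrix $(\ip{b_i}{b_j})$ is bounded, so it has finitely many possible values. For each value fix one basis $(b_i^0)$ of $\Z^{n+2}$ which realizes it. The map $b_i\mapsto b_i^0$ is integral and preserves the form, so it equals $\pm\gamma$ for some $\gamma\in\Gamma$. Then $|\ip{b_i^0}{\gamma z}|=|\ip{b_i}z|\ll_\delta1$ for all $i$, which confines $\gamma z$ to a compact set.
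\end{proof}

For a function $\psi$ on $(0,\infty)$ define
\[
F_\psi(z)=\sum_{v\in\Delta}\psi(\ip vz).
\]
For integers $L\ge1$, let $\psi_L(s)=s^{-n}/L$ on $[1,e^L)$ and $\psi_L(s)=0$ elsewhere. Write $F_L=F_{\psi_L}$.

\begin{proposition}\label{prop:flat}
We have $0\le F_L\le C$ and $0\le\kappa_L\le C$, where $C$ depends only on $n$. For every $\delta>0$, $F_L-\kappa_L\to0$ uniformly on $\{m\ge\delta\}$ as $L\to\infty$.
\end{proposition}

\begin{proof}
Changing the lattice composes $F_L$ and $m$ with the same isometry, so we may take $\Delta=\Lambda_0$. Then both functions are $\Gamma$-invariant, and $\kappa_L=F_L(o)$. By Lemma~\ref{lem:sep}(ii), each range $R\le\ip vz<eR$ with $R\ge1$ contributes $O(1)$ to $\sum_v\ip vz^{-n}$. This gives the bound $C$. By Lemma~\ref{lem:compact}, it remains to show that every sequence $L\to\infty$ has a subsequence along which $F_L$ converges locally uniformly to a constant.

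Let $\nu_L$ be the measure on $\Sph^n$ giving mass $q^{-n}/L$ to each rational point $p/q$ with $q<e^L$, and put
\[
u_L(z)=\int\ip{(\beta,1)}z^{-n}\,d\nu_L(\beta)=\frac1L\sum_{v\in\Lambda_0,\ q<e^L}\ip vz^{-n}.
\]
For $z$ in a compact set, all the ratios $\ip vz/q$ lie in a fixed interval $[1/B,B]$. A term which occurs in only one of $F_L(z)$ and $u_L(z)$ then has $q\in[1,B]\cup[e^L/B,Be^L]$. Hence $F_L-u_L=O_B(1/L)$. The measures $\nu_L$ have mass $\kappa_L\le C$, so they converge weakly along a subsequence. Along it, $u_L$ and $F_L$ converge locally uniformly to a function $u$, which is harmonic by \eqref{eq:lap}. As a limit of the $F_L$, it is also bounded and $\Gamma$-invariant.

Let $\varepsilon>0$. The function $u+\varepsilon\log m$ is $\Gamma$-invariant and tends to $-\infty$ as $m\to0$, so it attains its maximum by Lemma~\ref{lem:compact}. Near a point where $m<\frac12$, Lemma~\ref{lem:sep}(ii) shows that $m=\ip v\cdot$ for a single $v$. There $\nabla^2(u+\varepsilon\log m)=\varepsilon n>0$, so the maximum must lie in $\{m\ge\frac12\}$. Let $M$ be the maximum of $u$ on this set, which exists by Lemma~\ref{lem:compact}. Then
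\[
u+\varepsilon\log m\le M+\varepsilon\sup\log m\quad\text{on }\Hyp.
\]
Letting $\varepsilon\to0$ gives $u\le M$. A harmonic function on $\Hyp$ which attains its supremum is constant, by the strong maximum principle \cite[Theorem 3.5]{GT}. So $u$ is constant.
\end{proof}

\section{Proof of Theorem~\ref{thm:plane}}

For $a\in\R^n$ consider the geodesic $z_t=z(a,e^{-t})$, and put $D_T=|\Sph^n|\,S_T(\varphi_0;a)/T$. By \eqref{eq:incr}, $D_T\ll1$ for $T\ge1$. Let $\chi_R$ be the indicator of $(0,R]$.

\begin{lemma}\label{lem:time}
Let $\psi$ be one of the functions $\psi_L$ or $\chi_R$. For a.e.\ $a$,
\[
\frac1T\int_0^TF_\psi(z_t)\,dt=D_T\int_0^\infty\psi(s)s^{n-1}\,ds+o(1).
\]
\end{lemma}

\begin{proof}
Say $\psi$ vanishes on $(R,\infty)$, and put
\[
\varphi(y)=\int_\R\psi(\norm y\cosh t)\,dt.
\]
The function $y\mapsto\psi(\norm y)$ is tame. Replacing $y$ by $y\cosh t$ multiplies the constant in the definition of tameness by $(\cosh t)^{1/2-n}$, which is integrable. So $\varphi$ is tame. Since $|\Sph^{n-1}|\int_\R(\cosh t)^{-n}dt=|\Sph^n|$, polar coordinates give
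\[
\int\varphi=|\Sph^n|\int_0^\infty\psi(s)s^{n-1}\,ds.
\]

Take $a$ different from every $\xi_v$, and satisfying \eqref{eq:BC} and Proposition~\ref{prop:compare} for this $\varphi$. For $v\in\Delta$ with $h=h_v>0$ and $y=y_v(a)$, formula \eqref{eq:pair} reads
\[
\ip v{z_t}=\tfrac12\big(he^{-t}+\norm y^2e^t/h\big)=\norm y\cosh\big(t-\log(h/\norm y)\big).
\]
Thus the total contribution of $v$ to $\int_\R F_\psi(z_t)\,dt$ is exactly $\varphi(y_v(a))$. It is made at times with
\[
-\log(2R)\le t-\log h\le\log(2R/\norm y^2).
\]
By \eqref{eq:BC}, these times satisfy $t/\log h\to1$ as $h\to\infty$.

For any fixed $H$, the vectors with $h_v<H$ contribute a finite amount in total over $t\ge0$. Indeed, if $\ip v{z_t}\le R$ for some $t\ge0$, then $\ip v{z_0}\le H+R$ by \eqref{eq:pair}. There are finitely many such $v$, and each has $\ip v{z_t}\to\infty$. These vectors likewise contribute a bounded amount to $S_T(\varphi;a)$. Therefore, for $0<\varepsilon<1$,
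\[
S_{(1-\varepsilon)T}(\varphi;a)-O_\varepsilon(1)\le\int_0^TF_\psi(z_t)\,dt\le S_{(1+\varepsilon)T}(\varphi;a)+O_\varepsilon(1).
\]
By Proposition~\ref{prop:compare} and \eqref{eq:incr}, both bounds equal $(\int\varphi)S_T(\varphi_0;a)+O(\varepsilon T)+o(T)$. Now let $\varepsilon\to0$.
\end{proof}

Fix $a$ for which Lemma~\ref{lem:time} holds for all $\psi_L$ and for all $\chi_R$ with $R$ rational. Almost every $a$ qualifies. Let $\delta\in(0,1)$ be rational. Since $F_{\chi_\delta}\ge1$ wherever $m\le\delta$, Proposition~\ref{prop:flat} gives, for all large $L$,
\[
|F_L-\kappa_L|\le\delta+CF_{\chi_\delta}\quad\text{on all of }\Hyp.
\]
Average this along $z_t$. As $\int\psi_L(s)s^{n-1}ds=1$ and $\int\chi_\delta(s)s^{n-1}ds=\delta^n/n$, we obtain
\[
\limsup_{T\to\infty}|D_T-\kappa_L|\le\delta+\frac{C\delta^n}n\limsup_{T\to\infty}D_T\ll\delta
\]
for all large $L$. Since $\delta$ is arbitrary, $D_T$ and $\kappa_L$ converge to a common limit $\kappa$. It is independent of $a$ and $\Delta$ because $\kappa_L$ is.

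For rational $R>\sup m$ we have $F_{\chi_R}\ge1$ everywhere, so Lemma~\ref{lem:time} gives $\kappa R^n/n\ge1$. Hence $\kappa>0$. Proposition~\ref{prop:compare} now yields the limit for each tame $\varphi\ge0$. \qed

\section{Proof of Theorems~\ref{thm:lattice} and~\ref{thm:spiral}}

\subsection{Returning to the sphere}
Apply Theorem~\ref{thm:plane} to the indicators of the boxes with rational vertices. Approximating by step functions, we see that for a.e.\ $a$ its conclusion holds for all $\varphi\in C_c(\R^n)$ at once. Fix such an $a$ and put $\alpha=P(a)$, where
\[
P(a)=\frac{(2a,\ \norm a^2-1)}{1+\norm a^2}
\]
is the inverse stereographic projection. These $\alpha$ have full measure in $\Sph^n$. The map $J=\frac12(1+\norm a^2)\,dP_a$ is a linear isometry from $\R^n$ onto $\alpha^\perp$. If $v=(p,q)$ and $h_v>0$, then $p/q=P(\xi_v)$ and $q/h_v=\frac12(1+\norm{\xi_v}^2)$. We claim that for every $f\in C_c(\R^{n+1})$,
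\begin{equation}\label{eq:equi}
\frac1T\sum_{(p,q)\in\Delta,\ 1\le q<\cosh T}f(p-q\alpha)\to\frac\kappa{|\Sph^n|}\int_{\alpha^\perp}f.
\end{equation}

Let $\Delta'$ be the set of $v\in\Delta$ with $h_v>0$ which, for some $T$, give a nonzero term in this sum or in $S_T(f\circ J;a)$. In the first case $\norm{p/q-\alpha}\ll1/q$, and in the second $\norm{\xi_v-a}\ll1/h_v$. By Lemma~\ref{lem:sep}, it follows that $\xi_v\to a$ as $v$ runs through $\Delta'$. Hence $q/h_v\to\frac12(1+\norm a^2)$, both $q$ and $h_v$ tend to infinity, and
\[
p-q\alpha=q\big(P(\xi_v)-P(a)\big)=Jy_v(a)+o(\norm{y_v(a)}).
\]
One of $p-q\alpha$ and $Jy_v(a)$ lies in the support of $f$. So $y_v(a)$ is bounded on $\Delta'$, and $f(p-q\alpha)-f(Jy_v(a))\to0$. In particular $\Delta'$ has $O(1)$ elements in each layer. As $\log q-\log h_v$ is bounded on $\Delta'$, the two ranges of summation differ by $O(1)$ elements of $\Delta'$. The sum in \eqref{eq:equi} is therefore $S_T(f\circ J;a)+o(T)$, and the claim follows.

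By approximation from above and below, \eqref{eq:equi} extends to the indicator of any bounded set whose boundary meets $\alpha^\perp$ in a null set of $\alpha^\perp$. The ball $\{\norm w<c\}$ gives Theorem~\ref{thm:lattice}. The set $\{\norm w<c,\ \pi(kw)\in A\}$ gives Theorem~\ref{thm:spiral}, because $\pi(k(p-q\alpha))=\pi(kp)$ and $k$ maps $\alpha^\perp$ isometrically onto $\R^n\times\{0\}$. \qed

\subsection{The constant}\label{ssec:const}
Nothing in this subsection is used in the proofs above. Take $\Delta=\Lambda_0$. We have shown that $F_L\to\kappa$ boundedly on $\Hyp$, so $\kappa$ can be computed by integration.

Let $V$ be the volume of $\Gamma\backslash\Hyp$. Let $W$ be the total volume of the cusp sections $\Gamma_v\backslash\{z:\ip vz=1\}$, where $v$ runs over $\Gamma\backslash\Lambda_0$ and $\Gamma_v$ is its stabilizer. Both are finite by classical reduction theory. In coordinates where $\ip vz=1/r$, the volume element is $r^{-n-1}\,da\,dr$. Unfolding therefore gives $\int_{\Gamma\backslash\Hyp}F_L=W\int\psi_L(s)s^{n-1}ds=W$, and so
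\[
\kappa=W/V.
\]
By partial summation $\kappa$ is also the residue at $s=n$ of $\sum_{(p,q)\in\Lambda_0}q^{-s}$. This residue is evaluated for every $n$ in \cite[(1.7)]{KY1}, in terms of special values of zeta and $L$-functions; the case $n=2$ is in~\cite{Du}. For example, $\eta(c)=4c/\pi^2$ when $n=1$, and $\eta(c)=3c^2/(4\mathsf G)$ when $n=2$, where $\mathsf G$ is Catalan's constant.

Finally, the main term in \cite{AG} is written as $\lambda(E_{T,c})$, where $E_{T,c}\subset\LC$ is the region \eqref{eq:ineq} for $\alpha=u_{n+1}$. Here $\lambda=\lambda_0\,q^{n-1}dq\,d\sigma(p/q)$, with $\sigma$ the uniform probability measure on $\Sph^n$. The constant $\lambda_0$ is defined by requiring that $\int f\,d\lambda$ be the mean of $\sum_{v\in\Lambda}f(v)$ over a random lattice $\Lambda$. Taking $f(p,q)=\psi_L(q)$ and letting $L\to\infty$ gives $\lambda_0=\kappa$. Hence $\lambda(E_{T,c})\sim\eta(c)T$, and restricting the direction to $A$ multiplies this by $\vol(A)$. Our main terms thus agree with those of~\cite{AG}.

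\begin{thebibliography}{KY23b}

\bibitem[AG22]{AG} M. Alam and A. Ghosh, \emph{Quantitative rational approximation on spheres}, Selecta Math. (N.S.) \textbf{28} (2022); arXiv:2003.02243.

\bibitem[APT16]{APT} J. Athreya, A. Parrish and J. Tseng, \emph{Ergodic theory and Diophantine approximation for translation surfaces and linear forms}, Nonlinearity \textbf{29} (2016), 2173--2190.

\bibitem[CE15]{CE} J. Chaika and A. Eskin, \emph{Every flat surface is Birkhoff and Oseledets generic in almost every direction}, J. Mod. Dyn. \textbf{9} (2015), 1--23.

\bibitem[Duk03]{Du} W. Duke, \emph{Rational points on the sphere}, Ramanujan J. \textbf{7} (2003), 235--239.

\bibitem[GT83]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem[KM15]{KM} D. Kleinbock and K. Merrill, \emph{Rational approximation on spheres}, Israel J. Math. \textbf{209} (2015), 293--322.

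\bibitem[KY23a]{KY1} D. Kelmer and S. Yu, \emph{Fourier expansion of light-cone Eisenstein series}, J. Lond. Math. Soc. (2) \textbf{108} (2023).

\bibitem[KY23b]{KY2} D. Kelmer and S. Yu, \emph{Second moment of the light-cone Siegel transform and applications}, Adv. Math. \textbf{432} (2023); arXiv:2212.11035.

\bibitem[KY26]{KY3} D. Kelmer and S. Yu, \emph{Second moment of incomplete Eisenstein series revisited}, arXiv:2611.05764.

\bibitem[LLL82]{LLL} A. K. Lenstra, H. W. Lenstra, Jr. and L. Lov\'asz, \emph{Factoring polynomials with rational coefficients}, Math. Ann. \textbf{261} (1982), 515--534.

\bibitem[MT62]{MT} G. D. Mostow and T. Tamagawa, \emph{On the compactness of arithmetically defined homogeneous spaces}, Ann. of Math. (2) \textbf{76} (1962), 446--463.

\bibitem[Oua23]{Ou} Z. Ouaggag, \emph{Effective rational approximation on spheres}, J. Number Theory \textbf{249} (2023); arXiv:2206.08924.

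\bibitem[Pat76]{Pa} S. J. Patterson, \emph{The limit set of a Fuchsian group}, Acta Math. \textbf{136} (1976), 241--273.

\bibitem[Pfi24]{Pf} R. Pfitscher, \emph{Counting rational approximations on rank one flag varieties}, arXiv:2410.16508.

\bibitem[Sch60]{Sch} W. M. Schmidt, \emph{A metrical theorem in diophantine approximation}, Canad. J. Math. \textbf{12} (1960), 619--631.

\bibitem[Sul82]{Su} D. Sullivan, \emph{Disjoint spheres, approximation by imaginary quadratic numbers, and the logarithm law for geodesics}, Acta Math. \textbf{149} (1982), 215--237.

\end{thebibliography}

\end{document}
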